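\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sRHom}{\mathrm R\mathcal Hom}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fourier-Mukai partners of a Kummer orbifold]
{The Fourier-Mukai partners of a Kummer orbifold in every characteristic}
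\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension at least three over an
algebraically closed field. We show that the orbifolds derived equivalent
to $[A/\pm1]$ are exactly the Kummer orbifolds of the Fourier-Mukai partners
of $A$. In characteristic two this also holds for surfaces, and every dg
equivalence lifts to the abelian varieties.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

We work over an algebraically closed field $k$ of characteristic $p\ge0$.
An {\it orbifold} is a connected smooth proper Deligne-Mumford stack with
trivial generic stabilizer and projective coarse moduli space. The orders of
the stabilizers may be divisible by $p$. We write $D(Y)$ for the bounded
derived category of coherent sheaves on $Y$. Functors are derived, and
equivalences are exact and $k$-linear.
\medskip

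Shioda \cite{Sh} asked whether an abelian variety is determined by its Kummer
variety, and showed that this is so in dimension $\ge3$. For complex abelian
surfaces, Hosono, Lian, Oguiso and Yau \cite{HLOY} found the answer:
$\Km B\simeq\Km A$ if and only if $D(B)\simeq D(A)$. Li and Zou \cite{LZ}
extended this to odd characteristic.
\medskip

This answer has a form which makes sense in any dimension. Put $G=\{\pm1\}$,
and call $[A/G]$ the {\it Kummer orbifold} of $A$. If $A$ is a surface and
$p\ne2$, then $D([A/G])\simeq D(\Km A)$ by \cite{BKR}, and derived equivalent
Kummer surfaces are isomorphic. So the theorem of \cite{HLOY} says that
\begin{equation}\label{eq:hloy}
D([B/G])\simeq D([A/G])\ \Longleftrightarrow\ D(B)\simeq D(A).
\end{equation}
Over $\C$, Stellari \cite{St} proved $\Leftarrow$ in all dimensions, and Krug
and Sosna \cite{KS} proved $\Rightarrow$ in odd dimensions. Both results hold
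for odd $p$ by \cite{LZ}. In odd dimension $A$ is the canonical cover of
$[A/G]$, so it can be recovered from the Serre functor. In even dimension, and
in characteristic two, the canonical bundle of $[A/G]$ is trivial and this
method gives nothing. Moreover, \eqref{eq:hloy} compares a Kummer orbifold only
with other Kummer orbifolds. The full question is the following.
\medskip

\noindent{\bf Problem.} Find all orbifolds $Y$ with $D(Y)\simeq D([A/G])$.
\medskip

For an orbifold $X$ we put
\begin{align*}
FM(X)&:=\{\text{orbifolds } Y \mid D(Y)\simeq D(X)\}/\text{isom},\\
\mathcal K(X)&:=\{\text{abelian varieties } B\mid D([B/G])\simeq D(X)\}/\text{isom}.
\end{align*}
These are the set of Fourier-Mukai (FM) partners of $X$ and the set of Kummer
structures on $D(X)$. For an abelian variety $A$, the symbol $FM(A)$ denotes
the set of isomorphism classes of abelian varieties derived equivalent to $A$.
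By Polishchuk \cite{Po} and Orlov \cite[Theorem 2.19]{Or}, $B\in FM(A)$ if and
only if there is an isomorphism $B\times\hat B\simeq A\times\hat A$ which is
isometric for the natural quadratic forms on the Tate modules. The set $FM(A)$
is finite \cite[Corollary 2.20]{Or}.

\begin{theorem}{\bf (Main Theorem)}
Let $A$ be an abelian variety of dimension $n$ and let $X=[A/G]$. Assume that
$n\ge3$, or that $n=2$ and $p=2$. Then:
\begin{enumerate}
\item Every FM partner of $X$ is a Kummer orbifold. In particular, no smooth
projective variety is derived equivalent to $X$.
\item $\mathcal K(X)=FM(A)$, and $B\mapsto[B/G]$ is a bijection from $FM(A)$
onto $FM(X)$. In particular, $FM(X)$ is finite.
\item If $p=2$, then every equivalence $\Phi:D([B/G])\to D(X)$ induced by an
equivalence of dg enhancements lifts to an equivalence $\Psi:D(B)\to D(A)$.
That is, $\pi_{A*}\Psi\simeq\Phi\,\pi_{B*}$ for the quotient maps $\pi_A,\pi_B$.
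\end{enumerate}
\end{theorem}

Surfaces with $p\ne2$ have to be excluded, because $\Km A$ is then a partner
of $X$. Assertion 2, together with \cite{HLOY} and \cite{LZ}, establishes
\eqref{eq:hloy} for all $n\ge2$ and all $p$. For $p\ne2$, the analogue of
assertion 3 holds when $n$ is odd (\cite{KS}, \cite{LZ}) and fails when $n=2$.
We do not decide it for even $n\ge4$.
\medskip

Section 1 contains three lemmas valid in all characteristics. Sections 2 and 3
treat $p\ne2$, and Section 4 treats $p=2$. The Appendix supplies a lifting to
characteristic zero which is needed in Section 2.
\medskip

Several ideas come from earlier work. The spinor description of the cohomology
of an abelian variety is due to Mukai and to Golyshev, Lunts and Orlov
\cite{GLO}. Hochschild cohomology was used to recognize FM partners by
Huybrechts and Nieper-Wisskirchen \cite{HN}, and to produce a derived
invariant Lie algebra by Taelman \cite{Ta}. Transporting the family of
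translations along an equivalence is the method of Orlov \cite{Or} and
Rouquier \cite{Ro}. For lifting arguments on surfaces see \cite{LO} and
\cite{LZ}. A related deformation of the derived category of a Kummer surface
is described in \cite[Example 3.20]{Per}.

\section{\bf FM partners and Hochschild classes}

If $H$ is the stabilizer of a point of an orbifold $Y$, then
$\Ext^*(\cO_Y,\cO_{BH})=H^*(H,k)$, which is unbounded when $p$ divides $|H|$.
Hence $Y$ is tame if and only if all complexes $\RHom(E,E')$ in $D(Y)$ are
bounded. So tameness is a derived invariant.

An equivalence between tame orbifolds is given by a kernel (\cite{Ka},
\cite[Theorem 1.1]{Pe}). It commutes with the Serre functor
$\otimes\,\omega_Y[\dim Y]$. It also preserves
$HH^*(Y)=\Ext^*(\cO_\Delta,\cO_\Delta)$, together with the action
$\eta\mapsto\eta_E\in\Ext^*(E,E)$ on objects. The space $HH^1(Y)$ contains
$H^1(\cO_Y)\oplus H^0(T_Y)$.

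For an abelian variety $A$ of dimension $n$ we have
$$HH^*(A)=\Lambda^*V_A,\qquad V_A:=H^1(\cO_A)\oplus H^0(T_A),$$
since $\cO_\Delta$ becomes $\cO_A\boxtimes\cO_0$ after a change of
coordinates. We write $\iota$ for the involution $-1$ of $A$, and
$\pi:A\to X=[A/G]$ for the quotient map.

\begin{lemma}\label{lem:rank}
Let $F,F'\in D(A)$, and assume that $\chi(F',F)$ is not zero in $k$.
\begin{enumerate}
\item The map $\Lambda^iV_A\to\Ext^i(F,F)$ has rank at least $\binom ni$.
\item If $v\in V_A$ satisfies $v_F=0$ and $v_{F'}=0$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Trivialize $\omega_A$, and put $\lambda(\zeta)=\tr(\zeta_F)\in k$ for
$\zeta\in\Lambda^nV_A$. Let $\eta\in\Lambda^nV_A$ be the composite
$\cO_\Delta\to F'^\vee\boxtimes F'[n]\to\cO_\Delta[n]$ of coevaluation and
evaluation. Then $\eta_F=\sum\pm f_jg_j$ for Serre dual bases $f_j$ of
$\Ext^*(F',F)$ and $g_j$ of $\Ext^*(F,F')$. This gives the Cardy formula
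$\lambda(\eta)=\pm\chi(F',F)$ (\cite{CW}, \cite{Sk}). So $\lambda(\eta)\neq0$.

The rank in (1) is at least the rank of the pairing
$(\xi,\xi')\mapsto\lambda(\xi\xi')$ on $\Lambda^iV_A\times\Lambda^{n-i}V_A$.
A general one-parameter subgroup of a maximal torus of $GL(V_A)$ degenerates
$\lambda$, up to scalars, to a coordinate function. For such a function the
rank is $\binom ni$. Since the rank can only drop in the limit, (1) follows.

If $v_{F'}=0$, then $v\eta=0$, because $\eta$ factors through
$F'^\vee\boxtimes F'[n]$. If moreover $v\ne0$, then $\eta=v\eta'$ for some
$\eta'$. Now $\lambda(\eta)\ne0$ forces $v_F\ne0$.
\end{proof}

\begin{lemma}\label{lem:triv}
Let $Y$ be a tame orbifold with $\omega_Y$ of finite order, and let $y$ be a
point with trivial stabilizer. If
$HH^i(Y)\to\Ext^i(\cO_y,\cO_y)=\Lambda^iT_yY$ is surjective, then
$\Lambda^iT_Y$ is trivial. If $T_Y$ is trivial, then $Y$ is a projective
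variety.
\end{lemma}

\begin{proof}
On a chart $[U/H]$, the sheaf of $i$-th self-extensions of $\cO_\Delta$ is
given by $\bigoplus_{h\in H}\mathcal Ext^i(\cO_{\Delta_U},\cO_{\Gamma_h})$,
where $\Gamma_h$ is the graph of $h$. The term $h=1$ is $\Lambda^iT_U$, and
the other terms are torsion. So a class in $HH^i(Y)$ defines a global section
of $\Lambda^iT_Y$, and it acts on $\cO_y$ by the value of this section. Choose
sections which form a basis at $y$. Their determinant is a non-zero section of
a line bundle of finite order, so it vanishes nowhere. For the last statement,
note that tame stabilizers act faithfully on tangent spaces.
\end{proof}

The first half of the next proof is the argument of Stellari \cite{St} and
Ploog \cite{Pl}. We recall it in order to include $p=2$.

\begin{lemma}\label{lem:inj}
The rule $B\mapsto[B/G]$ defines an injection $FM(A)\to FM(X)$. Moreover, $B$
is the only \'etale double cover of $[B/G]$ which is a variety.
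\end{lemma}

\begin{proof}
Let $\Psi:D(B)\to D(A)$ be an equivalence. Up to shift, its kernel is a simple
sheaf \cite[Proposition 3.2]{Or}. Since $\Psi$ and $\iota^*\Psi\iota^*$ induce
the same isometry, they differ by the action of a point $c\in A\times\hat A$
\cite[Proposition 3.3]{Or}. After composing $\Psi$ with a half of $c$, the
kernel is invariant under $\iota\times\iota$. It can then be linearized, as
$H^2(G,k^\times)=0$. The resulting sheaf on $[B\times A/G]$ defines a functor
$D([B/G])\to D(X)$ with a right adjoint. The unit and the counit become
isomorphisms on $B$ and on $A$, so they are isomorphisms.

Now let $Z\to[B/G]$ be a connected \'etale double cover other than $B$. Its
pull-back to $B$ is an abelian variety, and $Z$ is the quotient of this variety
by an involution $z\mapsto c-z$. Such an involution has fixed points, so $Z$ is
not a variety. Thus $[B/G]$ determines $B$.
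\end{proof}

\section{\bf Kummer structures in characteristic not two}

Throughout this section, $p\ne2$ and $n\ge3$. The graph of $\iota$ meets the
diagonal transversally, so $HH^i(X)=(\Lambda^iV_A)^G$ for $i<n$. Thus
\begin{equation}\label{eq:hh}
HH^1(X)=0,\qquad HH^2(X)=\Lambda^2V_A .
\end{equation}

We use \'etale cohomology with coefficients in $\Z_2$ and ignore Tate twists.
Over $\C$ we also use singular cohomology with coefficients in $\Z$. A
subscript $\Q$ means tensor product with $\Q$. Put $S_A=H^{\rm ev}(A)$, let
$N_A$ be the vector space of functions on $A[2]$, and set
$$H(X):=S_{A,\Q}\oplus N_A .$$
Let $e_A$ be the projection onto the first summand.

For $E\in D(X)$, the class $\ch(E)\in H(X)$ consists of $\ch(\pi^*E)$ and of
the integer-valued function given by the character of $\iota$ on the fibres of
$E$. More generally, let $Z$ be an abelian variety and $X_1,\dots,X_r$ Kummer
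orbifolds. An object $E$ on $Z\times X_1\times\dots\times X_r$ has a class in
$H^*(Z)\otimes\bigotimes_iH(X_i)$. Its component at $g\in G^r$ is
$\ch(E^+)-\ch(E^-)$, where $E^\pm$ are the eigencomplexes of $g$ on the fixed
locus. By the Riemann-Roch and Lefschetz formulas \cite{BFQ}, direct image
along a factor $X$ corresponds to the functional
$(u,f)\mapsto\frac12\int_Au+2^{-n-1}\sum_xf(x)$. So kernels act functorially
on the spaces $H(X)$. As for varieties, equivalences preserve the pairing
$$\langle(u,f),(u',f')\rangle=\frac12\int_Au^\vee u'
+2^{-n-1}\sum_{x\in A[2]}f(x)f'(x),$$
where $\vee$ is $(-1)^j$ on $H^{2j}$. We have
$\langle\ch E,\ch E'\rangle=\chi(E,E')$.

\begin{theorem}\label{thm:K}
Let $B$ be an abelian variety, let $\Phi:D([B/G])\to D(X)$ be an equivalence,
and let $\varphi:H([B/G])\to H(X)$ be the induced map. Then
$\varphi e_B=e_A\varphi$, and $B\in FM(A)$.
\end{theorem}

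The Serre functor shows that $\dim B=n$. The proof needs some facts on spinors
and a family of kernels.
\medskip

The lattice $\Gamma_A:=H_1(A)\oplus H^1(A)=H_1(A\times\hat A)$ has rank $4n$ and
carries a natural unimodular symmetric form. It acts on
$H^*(A)=\Lambda^*H^1(A)$ by contraction and cup product. Write $c(\gamma)$ for
these operators, and put
$$s(\gamma\wedge\gamma')=\tfrac12[c(\gamma),c(\gamma')]\in\End(S_{A,\Q}).$$
The map $s$ identifies $\Lambda^2\Gamma_{A,\Q}=\mathfrak{so}(\Gamma_{A,\Q})$
with a Lie algebra $\g_A$ of operators on $S_{A,\Q}$. This is a half-spin
representation. It is absolutely irreducible and leaves
$\langle\ ,\ \rangle$ invariant (see \cite{GLO}).

Let $x_1,\dots,x_{2n}$ be a basis of $H^1(A)$, with dual basis
$\partial_1,\dots,\partial_{2n}$. The operators $x_ix_j$ and
$\partial_i\partial_j$ generate the algebra $\End(S_A)$. Indeed, for sets $I,J$
of even size, the products $\partial_J\,x_1\cdots x_{2n}\,\partial_I$ are the
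matrix units up to sign.

\begin{lemma}\label{lem:lattice}
Take coefficients in $\Z_\ell$. If $\omega\in\Lambda^2\Gamma_{A,\Q}$ is
decomposable and $s(\omega)+a$ preserves $S_A$ for some scalar $a$, then
$\omega\in\Lambda^2\Gamma_A$.
\end{lemma}

\begin{proof}
Write $\omega=\sum_{i<j}(\alpha_{ij}x_i\wedge x_j
+\beta_{ij}\partial_i\wedge\partial_j)+\sum\gamma_{ij}x_i\wedge\partial_j$.
Apply $s(\omega)+a$ to $1$ and to the classes $x_ix_j$. This shows that
$\alpha_{ij}$, $\beta_{ij}$, $\gamma_{ij}$ and $\gamma_{ii}+\gamma_{jj}$ are
integral for $i\ne j$. If $\omega$ were not integral, we would have $\ell=2$
and $2\omega\equiv\sum x_i\wedge\partial_i$ modulo $2$. This bivector is not
decomposable.
\end{proof}

For a complex abelian variety $Z$, the space
$V_Z=H^{0,1}\oplus(H^{1,0})^*$ is isotropic in $\Gamma_Z\otimes\C$, so
$\Lambda^*V_Z$ acts on $H^*(Z,\C)$. For $E\in D(Z)$ and
$\xi\in\Lambda^*V_Z$ one has
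\begin{equation}\label{eq:semi}
\xi_E=0\ \Longrightarrow\ \xi\cdot\ch(E)=0,
\end{equation}
provided that the identification of $H^0(T_Z)$ with $(H^{1,0})^*$ is scaled by a
suitable constant (cf.\ \cite{BF}). To see this, write the Atiyah class as
$\mathrm{at}=\sum(\partial/\partial z_i)_E\otimes dz_i$. With this scaling, the
map $\xi\mapsto\tr(\xi_E\exp(\mathrm{at}))$ is $\Lambda^*V_Z$-linear and sends
$1$ to $\ch(E)$. Note also that $\Gamma_Z\otimes\C=V_Z\oplus\overline V_Z$.
Hence, if $\dim Z\ge2$, then $s(\Lambda^2V_Z)$ and its complex conjugate
generate $\g_Z\otimes\C$.
\medskip

Next we define the family. Put $Q=B\times\hat B$, and let $\mathcal P$ be the
Poincar\'e bundle. Let $\cW$ be the direct image of $\mathcal P_{(z,\beta)}$
under
$$Q\times B\to Q\times B\times B,\qquad
(b,\beta,z)\mapsto(b,\beta,z-b,z+b).$$
Its fibre at $(b,\beta)$ is the kernel of
$t_{b*}\circ(\mathcal P_\beta\otimes-)\circ t_{b*}$, where $t_b$ is translation
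by $b$. The sheaf $\cW$ descends to the quotient of $Q\times B\times B$ by the
diagonal action of $G$. We push it forward to $[Q/G]\times[B/G]\times[B/G]$
and conjugate by $\Phi$. This gives an object
$$\cF\in D([Q/G]\times X\times X).$$
Its pull-back to $Q\times X\times X$ is also denoted by $\cF$. For
$\gamma\in H_{\rm ev}(Q)_\Q$, let $\rho(\gamma)\in\End H(X)$ be one half of the
operator obtained by integrating $\ch(\cF)$ over $\gamma$. Put
$e'=\rho(\mathrm{point})$.

Let $b_i,\beta_i$ be the basis of $H^1(Q)$ corresponding to a basis $x_i$ of
$H^1(B)$. The three factors of $\cW$ act on $H^*(Q)\otimes H^*(B)$ as
$\exp u_1$, $\exp u_2$ and $\exp u_1$, where $u_1=\pm\sum b_i\partial_i$ and
$u_2=\pm\sum\beta_ix_i$. As $[u_1,u_2]\in H^2(Q)$ is central, the product is
$\exp(2u_1+u_2)$. Before conjugation, our object pulls back to
$\bigoplus_{g\in G\times G}g^*\cW$ on $Q\times B\times B$, so its components
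at $g\ne1$ vanish. Therefore $\rho(\gamma)=e'\rho(\gamma)e'$ for all $\gamma$,
and
\begin{equation}\label{eq:rho}
e'=\varphi e_B\varphi^{-1},\qquad
\rho(\gamma\wedge\gamma')
=\pm\varphi\,s(\nu\gamma\wedge\nu\gamma')\,e_B\,\varphi^{-1}
\quad(\gamma,\gamma'\in H_1(Q)).
\end{equation}
Here $\nu:Q\to B\times\hat B$ is the isogeny $(b,\beta)\mapsto(2b,\pm\beta)$.
The signs depend only on conventions and play no role.

The following statement is proved in the Appendix. It does not claim that $B$
or $\Phi$ lifts to characteristic zero.

\begin{proposition}\label{prop:lift}
There are complex abelian varieties $A_\C$ and $Q_\C$, identifications of their
$2$-adic Tate modules with those of $A$ and $Q$, and an object $\cF_\C$ on
$Q_\C\times[A_\C/G]\times[A_\C/G]$, with the following properties.
\begin{enumerate}
\item[(a)] $\ch(\cF_\C)=\ch(\cF)$.
\item[(b)] Every isogeny $Q_\C\to A_\C\times\hat A_\C$ specializes to an
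isogeny $Q\to A\times\hat A$ with the same degree and the same action on
$2$-adic Tate modules.
\item[(c)] The map $\Lambda^2V_{Q_\C}\to\Ext^2(\cF_\C,\cF_\C)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By Proposition \ref{prop:lift}, we may regard $H(X)$, $\Gamma_A$, $H_*(Q)$ and
$\rho$ as coming from singular cohomology. Formulas involving $\varphi$ hold
after extension of scalars to $\Q_2$. The circle group acts on $H^{a,b}$ with
weight $a-b$, and trivially on $N_A$. The map $\rho$ is equivariant for this
action. Put $e=e_A$, and let $K$ be the pull-back of $\cF_\C$ to
$Q_\C\times A_\C\times A_\C$.
\medskip

{\it Step 1: $e'=e$.} Let $S'$ be the image of $e'$, and let
$\g'=\rho(H_2(Q)_\Q)$. By \eqref{eq:rho}, $\rho$ is injective on $H_2(Q)_\Q$,
and $\g'$ is a Lie algebra which acts irreducibly on $S'$ and preserves
$\langle\ ,\ \rangle$. Also $\dim\g'=\dim\g_A$ and $\dim S'=\dim S_{A,\Q}$.
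The circle acts non-trivially on $H_2(Q)$, and hence on $S'$. In particular
$eS'\ne0$.

Let $\xi\in\Lambda^2V_{A_\C}$ act on $K$ through the last factor. This class is
$G\times G$-invariant. By (c), it equals the action of some
$\theta\in\Lambda^2V_{Q_\C}$. We apply \eqref{eq:semi} to $\xi-\theta$, both
for $K$ and for the eigencomplexes of its restrictions to
$Q_\C\times\{x\}\times A_\C$ with $x\in A_\C[2]$. Then we take the component in
$H^0(Q_\C)$. Only the part of $\theta$ in $\Lambda^2H^0(T)$ contributes to it,
so
$$s(\xi)\,e\,e'=e\,\rho(\gamma)\quad\text{for some }\gamma\in H_2(Q_\C,\C).$$
Thus the rational subspace $eS'$ is stable under $s(\Lambda^2V_{A_\C})$, and
hence under $\g_A$. So $e:S'\to S_{A,\Q}$ is an isomorphism. It carries $\g'$
to a rational Lie algebra whose complexification contains
$s(\Lambda^2V_{A_\C})$. By dimension, this Lie algebra is $\g_A$.

It follows that the form
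$$\langle v,w\rangle-\langle ev,ew\rangle=\langle(1-e)v,(1-e)w\rangle$$
on $S'$ is $\g'$-invariant. The pairing on $N_A$ is positive definite, so the
radical of this form is $S'\cap S_{A,\Q}$. The radical is not zero, since
otherwise $S'$ would embed equivariantly into $N_A$. By irreducibility,
$S'=S_{A,\Q}$. Both $e$ and $e'$ are orthogonal projections, so $e=e'$. This
proves that $\varphi e_B=e_A\varphi$, and also that
$\varphi\g_B\varphi^{-1}=\g_A$ over $\Q_2$.
\medskip

{\it Step 2: integrality.} By Step 1, the components of $\ch(\cF_\C)$ at all
$g\ne1$ in $G\times G$ vanish. The even integral cohomology of a complex torus
is spanned by Chern characters of $G$-equivariant $C^\infty$ line bundles,
namely of tensor products of bundles pulled back from real $2$-tori. Let
$L_0,L_1,L_2$ be such bundles on $Q_\C,A_\C,A_\C$. The index of
$K\otimes(L_0\boxtimes L_1\boxtimes L_2)$ is a virtual representation of
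$G\times G$. By the fixed point formula \cite{AS}, its character vanishes at
all $g\ne1$. So its dimension is divisible by $4$. Therefore, if
$\gamma\in H_2(Q_\C,\Z)$ has Poincar\'e dual $\gamma^*$ and $u,u'\in S_A$, then
$$\int_{A_\C}\rho(\gamma)(u)\,u'
=\frac14\int\ch(K)\,(\gamma^*\boxtimes u\boxtimes u')\in\Z .$$
Thus $\rho(H_2(Q_\C,\Z))$ preserves the lattice $S_A$.

By \eqref{eq:rho}, the operators $\varphi\,x_ix_j\,\varphi^{-1}$ preserve
$H^{\rm ev}(A,\Z_2)$. This conclusion holds for every equivalence. We apply it
to the composite of $\Phi$ with the equivalence $D([\hat B/G])\to D([B/G])$
defined by $\mathcal P$. The Fourier transform turns cup products into
contractions, so the operators $\varphi\,\partial_i\partial_j\,\varphi^{-1}$
preserve $H^{\rm ev}(A,\Z_2)$ as well. Hence
\begin{equation}\label{eq:two}
\varphi\End(S_B)\varphi^{-1}\subset\End(S_A)\quad\text{over }\Z_2 .
\end{equation}

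{\it Step 3: an isogeny.} Since $4n\ge12$, the standard representation is the
only irreducible representation of $\mathfrak{so}_{4n}$ of dimension $4n$. So
conjugation by $\varphi$, as a map $\g_B\to\g_A$, is induced by a similitude
$h_0:\Gamma_{B,\Q}\to\Gamma_{A,\Q}$ over $\Q_2$. If $\mu$ is the multiplier of
$h_0$, this map is $\mu^{-1}\Lambda^2h_0$. Put $h=h_0\nu$. Then
$\rho=\pm s\circ\mu^{-1}\Lambda^2h$ on $H_2(Q)$.

Now $\rho$ is rational, and $PGL(\Gamma_A)\to PGL(\Lambda^2\Gamma_A)$ is a
closed immersion over $\Q$. So we can scale $h$ to be rational, and then
$\mu\in\Q^\times$. As $\Lambda^2h$ commutes with the circle, which is
connected, so does $h$. Thus $h$ is a quasi-isogeny
$Q_\C\to A_\C\times\hat A_\C$. By (b), $h_0$ is a quasi-isogeny
$B\times\hat B\to A\times\hat A$. Let $\sigma_A$ be the isomorphism of
$A\times\hat A$ with its dual which corresponds to the form on $\Gamma_A$.
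Then $\hat h_0\sigma_Ah_0=\mu\sigma_B$, so $\deg h_0=\mu^{2n}$.
\medskip

{\it Step 4: an isomorphism.} Let $\Gamma'\subset H_1(Q_\C,\Q)$ be the lattice
which equals $H_1(Q_\C,\Z)$ at odd primes and $\nu^{-1}\Gamma_B$ at $2$. Let
$d_1,\dots,d_{4n}\in\Q_{>0}$ be the elementary divisors of $h$ with respect to
$\Gamma'$ and $\Gamma_A$. Then $\prod d_i=\deg h_0=\mu^{2n}$.

For $\gamma,\gamma'\in\Gamma'$, Lemma \ref{lem:lattice} shows that
$\mu^{-1}h\gamma\wedge h\gamma'\in\Lambda^2\Gamma_A$. Here we use the first part
of Step 2 at odd primes. At $2$ we use \eqref{eq:two} for the operator
$c(\nu\gamma)c(\nu\gamma')$. So the numbers $d_id_j/|\mu|$ with $i<j$ are
positive integers, and their product is $1$. Hence all $d_i$ are equal, and
$d_i^2=|\mu|$. After scaling $h$, we have $h(\Gamma')=\Gamma_A$ and $\mu=\pm1$.

Then $h$ is an isogeny of degree $\deg\nu=2^{2n}$. The $2$-adic Tate modules
show that its specialization has the same kernel as $\nu$. So $h_0$ is an
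isomorphism. If $\mu=-1$, we compose it with the automorphism $(1,-1)$ of
$A\times\hat A$. In both cases we obtain an isometric isomorphism, so
$B\in FM(A)$.
\end{proof}

\section{\bf FM partners in characteristic not two}

Here we prove assertions 1 and 2 for $p\ne2$ and $n\ge3$. Assertion 2 follows
from assertion 1, Lemma \ref{lem:inj} and Theorem \ref{thm:K}.

\begin{proof}[Proof of assertion 1]
Let $Y$ be an orbifold and $\Phi:D(Y)\to D(X)$ an equivalence. Then $Y$ is
tame, and the Serre functor shows that $\dim Y=n$ and $\omega_Y^2\simeq\cO_Y$.
By \eqref{eq:hh}, we have $H^0(T_Y)=H^1(\cO_Y)=0$. Take a point $y$ with
trivial stabilizer, and put $E=\Phi(\cO_y)$ and $E'=\Phi(\cO_Y)$.
\medskip

{\it Step 1: the component of $\ch(E)$ in $N_A$ is zero.} Let
$u:Y\to\mathbf P^n$ be induced by a finite map from the coarse space, and put
$L=u^*\cO(1)$. Let $f_j\in N_A$ be the component of $\ch\Phi(L^j)$. It is
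integer-valued. It is a polynomial in $j$, because $(L-1)^{n+1}=0$ in the
Grothendieck group. Theorem \ref{thm:K}, applied to the autoequivalence
$\Phi(L\otimes-)\Phi^{-1}$, shows that $\sum_xf_j(x)^2$ does not depend on $j$.
So $f_j$ is constant, and the component of $\ch\Phi((L-1)^n)$ in $N_A$ is zero.
But $(L-1)^n$ is the class of a general fibre of $u$, which is a non-empty sum
of classes of points with trivial stabilizer. All these points have the same
component in $N_A$, since it is locally constant in families. This proves the
claim.
\medskip

{\it Step 2: the tangent bundle.} By Step 1,
$\chi(\pi^*E',\pi^*E)=2\chi(E',E)=2$. By Lemma \ref{lem:rank} and
\eqref{eq:hh}, the map
$$HH^2(Y)=\Lambda^2V_A\to\Ext^2(\pi^*E,\pi^*E)^G=\Lambda^2T_yY$$
has rank at least $\binom n2$, so it is surjective. By Lemma \ref{lem:triv},
$\Lambda^2T_Y$ is trivial.

As $n\ge3$, the group $H=GL_n/\mu_2$ is a closed subgroup of
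$GL(\Lambda^2k^n)$. The $H$-torsor associated with $T_Y$ is a reduction of the
trivial $GL(\Lambda^2k^n)$-torsor, so it is given by a morphism
$Y\to GL(\Lambda^2k^n)/H$. The target is affine since $H$ is reductive
\cite{Ri}. So this morphism is constant, and the structure group of $T_Y$
reduces to $\mu_2$. That is,
$$T_Y\simeq J^{\oplus n},\qquad J^2\simeq\cO_Y .$$
The line bundle $J$ is not trivial, as $H^0(T_Y)=0$. Let $Y'\to Y$ be the
\'etale double cover defined by $J$, with involution $j$. Then $T_{Y'}$ is
trivial, so $Y'$ is a projective variety. The involution acts by $-1$ on
$H^0(T_{Y'})$. Its $(-1)$-eigenspace in $H^1(T_{Y'})$ is
$H^1(T_Y\otimes J)=H^1(\cO_Y)^{\oplus n}=0$.
\medskip

{\it Step 3: the group scheme $B=\Aut^0(Y')$ is smooth.} We may assume $p>2$.
Write its complete local ring at the identity as $k[[z_1,\dots,z_n]]/I$, where
$I\subset\mathfrak m^2$ and conjugation by $j$ sends $z_i$ to $-z_i$. Suppose
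that $I\ne0$, and let $d$ be maximal with $I\subset\mathfrak m^d$. In suitable
coordinates, $I$ is generated by powers of coordinates whose exponents are
powers of $p$ \cite[III, \S3.6]{DG}. So $d$ is odd.

Consider the tautological automorphism of $Y'$ over $k[[z]]/\mathfrak m^d$.
The obstruction to extending it over $k[[z]]/\mathfrak m^{d+1}$ is a
$j$-invariant element of
$H^1(T_{Y'})\otimes\mathfrak m^d/\mathfrak m^{d+1}$. It vanishes by Step 2.
An extension gives a homomorphism $k[[z]]/I\to k[[z]]/\mathfrak m^{d+1}$ which
is the identity modulo $\mathfrak m^d$. This forces
$I\subset\mathfrak m^{d+1}$, a contradiction.
\medskip

The Lie algebra of $B$ generates $T_{Y'}$ everywhere. So all orbits are open,
and $B$ acts transitively with finite stabilizers. Hence $B$ is an abelian
variety and $Y'$ is a $B$-torsor. The involution of $B$ induced by $j$ has
derivative $-1$. Thus $1-j$ is surjective, and $(1+j)(1-j)=0$ gives $j=-1$ on
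$B$. So $j$ has the form $z\mapsto c-z$ on $Y'$. Taking a fixed point as the
origin, we get $Y\simeq[B/G]$.
\end{proof}

\section{\bf FM partners in characteristic two}

We now prove all three assertions for $p=2$ and $n\ge2$. The orbifold $X$ is
no longer tame.

Let $Y$ be an orbifold with $D(Y)\simeq D(X)$. The bounded derived category of
an abelian category has a unique dg enhancement \cite{CNS}. So there is an
equivalence $\Phi:D(Y)\to D(X)$ which comes from the enhancements, and we fix
any such $\Phi$. Morphisms of functors are taken in the homotopy category of dg
functors \cite{To}, and $HH^*$ now means $\Ext^*(\id,\id)$ in this category.
It vanishes in negative degrees, since it agrees with the Hochschild cohomology
of the abelian category \cite{LV}.

Let $M=\pi_*\pi^*$. The unit and the trace give an exact sequence
$0\to\cO_X\to\pi_*\cO_A\to\cO_X\to0$, and hence a triangle
\begin{equation}\label{eq:tri}
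\id\xrightarrow{\ u\ }M\xrightarrow{\ \tau\ }\id\xrightarrow{\ t\ }\id[1].
\end{equation}
The functor $\pi_*$ is left and right adjoint to $\pi^*$, and
$\pi^*\pi_*=\id\oplus\iota^*$. Therefore
$$\Ext^i(\id,M)=\Ext^i(\pi^*,\pi^*)=HH^i(A)\oplus\Ext^i(\iota^*,\id).$$
The last summand vanishes for $i<n$, since the graph of $\iota$ meets the
diagonal in a finite scheme. Thus $\Ext^{<0}(\id,M)=0$ and $\Hom(\id,M)=ku$.
By \eqref{eq:tri}, $HH^0(X)=k$ and there is an exact sequence
\begin{equation}\label{eq:hh1}
0\to kt\to HH^1(X)\to V_A .
\end{equation}
The image $v$ of a class $\delta$ satisfies $\pi^*(\delta_E)=v_{\pi^*E}$ for
all $E$.

Let $U\subset Y$ be a non-empty affine open set with trivial stabilizers. For
$y\in U$, put $E_y=\Phi(\cO_y)$ and $F_y=\pi^*E_y$.

\begin{lemma}\label{lem:point}
There is a point $y\in U$ with $t_{E_y}=0$.
\end{lemma}

\begin{proof}
Suppose not, and put $m=\dim Y$. We have $\Ext^*(E_y,E_y)=\Lambda^*k^m$ and
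$\Ext^*(F_y,F_y)=\Ext^*(E_y,ME_y)$. Since $t_{E_y}\neq0$, the triangle
\eqref{eq:tri} gives
$$\dim\Ext^i(F_y,F_y)=\binom{m-1}{i}+\binom{m-1}{i-1}=\binom mi .$$
Serre duality on $A$ shows that $m=n$. In the same way,
$\RHom(F_y,F_{y'})=0$ for $y\ne y'$.

The functor $\Phi^{-1}\pi_*$, followed by restriction to $U$, has a perfect
kernel on $A\times U$ \cite{To}. By adjunction its fibres are the duals of the
$F_y$, up to a shift. So $y\mapsto F_y$ is an injective morphism from $U$ to the
algebraic space of simple complexes on $A$ without negative self-extensions
\cite[Section 3]{TV}. The tangent spaces at the points $F_y$ have dimension
$n$. Hence the image of $U$ contains a dense open subset $N$ of an irreducible
component.

The connected group $A\times\hat A$ preserves this component. Take $F\in N$.
For general $a\in A\times\hat A$ we have $aF\in N$. All objects in $N$ are
$\iota$-invariant, and $\iota^*(aF)\simeq(-a)F$. So $2a$ fixes $F$. It follows
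that all of $A\times\hat A$ fixes $F$. By invariance under $A$, the cohomology
sheaves of $F$ are locally free. Their determinants then contradict invariance
under $\hat A$.
\end{proof}

\begin{lemma}\label{lem:t}
The class $t'\in HH^1(Y)$ corresponding to $t$ lies in $H^1(\cO_Y)$.
\end{lemma}

\begin{proof}
Take $y$ as in Lemma \ref{lem:point}. Put $E'=\Phi(\cO_Y)$ and $F'=\pi^*E'$.
We have $ME_y\simeq E_y^{\oplus2}$. So $\End(F_y)$ and $\Ext^*(F',F_y)$ both
have dimension $2$. A section of $\tau:ME_y\to E_y$ corresponds to an element
$f\in\End(F_y)$ with $f+\iota^*f=1$. Then $1,f$ is a basis of $\End(F_y)$, and
the invariant element $f^2+f$ is a scalar. After adding a constant to $f$, we
may assume that $f$ is idempotent. Thus $F_y=S\oplus\iota^*S$ for some $S$. As
$F'$ is $\iota$-invariant, $\chi(F',S)=1$.

Let $x=t'_{\cO_Y}\in H^1(\cO_Y)$. The class $t'-x$ acts as zero on $\cO_Y$ and
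on $\cO_y$. Let $\delta\in HH^1(X)$ correspond to it. The image of $\delta$ in
$V_A$ acts as zero on $F'$ and on $S$, so it is zero by Lemma \ref{lem:rank}.
By \eqref{eq:hh1}, $\delta$ is a multiple of $t$.

Since $\delta_{E'}=0$, it remains to show that $t_{E'}\ne0$. Otherwise $E'$
would be a summand of $\pi_*F'$. Then $\RHom(\cO_Y,-)$ would take bounded
values, and $Y$ would be tame. This is impossible, because $X$ is not tame.
\end{proof}

\begin{proof}[Proof of Main Theorem for $p=2$]
Let $0\to\cO_Y\to\cA\to\cO_Y\to0$ be the extension with class $t'$. By Lemma
\ref{lem:t}, the functor $M'=\Phi^{-1}M\Phi$ is isomorphic to $\cA\otimes-$,
compatibly with $u$ and $\tau$. Let $m:M'M'\to M'$ be the multiplication of
this monad. Its value at $\cO_Y$ is a unital product on $\cA$. This product is
commutative and associative, since locally $\cA=\cO\oplus\cO z$ with
$\tau(z)=1$.

The product on $\cA$ defines a second unital multiplication $m_1$ on $M'$. The
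difference $m-m_1$ vanishes on $uM'$ and on $M'u$. As
$\Ext^{-1}(\id,M')=0$, it factors through $\tau\tau:M'M'\to\id$. So it is a
scalar multiple of $u\circ\tau\tau$. Evaluation at $\cO_Y$ shows that the
scalar is zero. Hence $M'$ is the monad of the algebra $\cA$.

The covering involution acts on $M$ as the monad automorphism $1+u\tau$. So
$z\mapsto z+1$ is an algebra automorphism of $\cA$, which forces
$z^2+z\in\cO$. Therefore $\pi':Y'=\operatorname{Spec}\cA\to Y$ is an \'etale
double cover. It is connected, since $t'\ne0$. Let $j$ be its involution.

The counits $\pi^*\pi_*\to\id$ and $\pi'^*\pi'_*\to\id$ split, and our
categories are idempotent complete. By separable monadicity (\cite{Ba},
\cite{Ch}), $D(A)$ is the category of $M$-modules in $D(X)$, and $D(Y')$ is the
category of $M'$-modules in $D(Y)$. We obtain an equivalence
$$\Psi:D(Y')\to D(A),\qquad \pi_*\Psi\simeq\Phi\pi'_*,\qquad
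\Psi\pi'^*\simeq\pi^*\Phi .$$
It is exact, because a triangle in $D(A)$ is distinguished as soon as its image
under $\pi_*$ is.

Consequently $Y'$ is tame of dimension $n$, and $\omega_{Y'}$ is trivial. We
apply Lemma \ref{lem:rank} with $i=1$ to the images under $\Psi$ of a general
point and of $\cO_{Y'}$. By Lemma \ref{lem:triv}, $Y'$ is a projective variety
with trivial tangent bundle. Since $\dim HH^1(Y')=2n$, we get
$h^1(\cO_{Y'})\le n$.

By Rouquier \cite[Th\'eor\`eme 4.18]{Ro}, conjugation by $\Psi$ identifies the
reduced group $\Pic^0(Y')\rtimes\Aut^0(Y')$ with $A\times\hat A$. So
$B=\Aut^0(Y')_{\rm red}$ is an abelian variety of dimension at least $n$. Its
Lie algebra is then all of $H^0(T_{Y'})$, and $Y'$ is a $B$-torsor.

Finally, $\Psi(\id\oplus j^*)\simeq(\id\oplus\iota^*)\Psi$. By the
Krull-Schmidt theorem, $\Psi(j^*E)\simeq\iota^*\Psi(E)$ for every object $E$.
Conjugation by $\iota^*$ is $-1$ on $A\times\hat A$. Taking points for $E$, we
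find $j(b+z)=-b+j(z)$ for $b\in B$ and $z\in Y'$. So $Y\simeq[B/G]$, and
$D(B)\simeq D(A)$. Together with Lemma \ref{lem:inj}, this proves assertions 1
and 2.

If $Y$ is given as the Kummer orbifold of an abelian variety, then the cover
$Y'$ is that abelian variety by Lemma \ref{lem:inj}. So $\Psi$ is the lift
required in assertion 3.
\end{proof}

\noindent{\bf Remark.} For $p\ne2$ the triangle \eqref{eq:tri} is replaced by a
splitting $M=\id\oplus(\mathrm{sgn}\otimes-)$, and $\Ext^*(E,E)$ no longer
controls $\Ext^*(\pi^*E,\pi^*E)$. For $n=2$, the spherical twist along $\cO_X$
sends a general point to a shifted ideal sheaf. This object is not invariant
under $\mathrm{sgn}\otimes-$, so the twist does not lift to $A$.

\appendix
\section{}

This appendix proves Proposition \ref{prop:lift}. We keep the notation of
Section 2, so $p\ne2$ and $n\ge3$. Let $\cE$ be the direct image of
$\sRHom(\cF,\cF)$ on $Q$, and put $U=Q\setminus Q[4]$.

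\begin{lemma}\label{lem:family}
\begin{enumerate}
\item The action of $\Lambda^*H^0(T_Q)$ on $\cF$ gives an isomorphism
$$\cO_Q\oplus T_Q[-1]\oplus\Lambda^2T_Q[-2]\simeq\tau_{\le2}\cE .$$
For $q\in U$ we have $\Ext^{<0}(\cF_q,\cF_q)=0$, $\End(\cF_q)=k$ and
$T_qQ\simeq\Ext^1(\cF_q,\cF_q)$.
\item The part of $\cF_0$ invariant under the stabilizer of $0\in[Q/G]$ is
$\cO_\Delta$. The composite
$\Lambda^2T_0Q\to\Ext^2(\cF_0,\cF_0)\to\Ext^2(\cO_\Delta,\cF_0)$ is injective.
\item The direct image of $\sRHom(\cO_\Delta,\cF)$ on $Q$ has rank
$\pm2^{2n}$, and its determinant lies in $\Pic^0(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under conjugation, so we may take $\Phi=\id$.

(1) The complex $\cE$ is the sum, over $g\in G\times G$, of the direct images
of $\sRHom(g^*\cW,\cW)$. Since $\cW$ is a family of autoequivalences, the term
$g=1$ is $\Lambda^*V_B\otimes\cO_Q$. The Kodaira-Spencer map
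$T_Q\to V_B\otimes\cO_Q$ is the derivative of $\nu$ up to signs, so it is an
isomorphism. For $g=(1,-1)$ and $g=(-1,1)$, the two supports meet transversally
in a finite \'etale $Q$-scheme. These terms are vector bundles in degree
$n\ge3$. For $g=(-1,-1)$, the fibre at $q$ is $\RHom(\cW_{-q},\cW_q)$. It lies
in degrees $\ge0$ and vanishes for $q\in U$. By the acyclicity lemma, this term
has cohomology only in degrees $\ge\dim Q=2n$.

(2) The fibre $\cF_0$ is $\Delta_*\pi_*\cO_B$, whose invariant part is
$\cO_\Delta$. By adjunction, $\Ext^2(\cO_\Delta,\cF_0)=HH^2(B)$, and the
composite is the exterior square of the Kodaira-Spencer map.

(3) By adjunction there are two summands, which come from the diagonal and the
antidiagonal of $B\times B$. The first has finite support. The second is the
sum of the line bundles $\mathcal P_{(z,\beta)}$ with $z\in B[2]$, placed in
degree $n$.
\end{proof}

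\begin{proof}[Proof of Proposition \ref{prop:lift}]
If $p=0$, we descend all data to an algebraically closed subfield of finite
transcendence degree and embed it into $\C$. Then (c) follows from Lemma
\ref{lem:family}(1). Now let $p>2$.

By \cite{NO}, $A$ lifts to a projective abelian scheme $A_R$ over a complete
discrete valuation ring $R$ of characteristic zero with residue field $k$. Put
$R_m=R/\mathfrak m^{m+1}$ and $X_R=[A_R/G]$. As $2$ is invertible, the perfect
complexes on $X_R\times X_R$ form a smooth and proper dg category over $R$. By
\cite[Section 3]{TV}, they have a locally geometric derived moduli stack
$\mathcal M$, with tangent complex $\RHom(E,E)[1]$ at $E$. The simple objects
without negative self-extensions form a $\mathbf G_m$-gerbe over an algebraic
space $\mathcal N$, which is locally of finite type over $R$.
\medskip

{\it Step 1: formal lifting.} Suppose that $Q$ has been lifted to an abelian
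scheme $Q_m$ over $R_m$, and $\cF$ to a morphism $\cF_m:[Q_m/G]\to\mathcal M$.
Choose a lift $Q_{m+1}$ of $Q_m$. The obstruction to extending $\cF_m$ is an
invariant element $o=(o_0,o_1,o_2)$ of
$$H^2(Q,\cE)=H^2(\cO_Q)\oplus H^1(T_Q)\oplus H^0(\Lambda^2T_Q).$$
It is natural in the source and in the target of $\cF_m$.

Restrict $\cF_m$ to the zero section. The invariant summand of the restriction
is a lift of $\cO_\Delta$. As $HH^1(X)=0$, it is the diagonal over $R_m$, and
so it lifts to $R_{m+1}$. By Lemma \ref{lem:family}(2), $o_2=0$.

The lifts $Q_{m+1}$ form a torsor under $H^1(T_Q)$. Changing the lift by
$\kappa$ changes $o$ by $(0,\pm\kappa,0)$. So we may assume $o_1=0$.

Finally, consider the morphism $\mathcal M\to B\mathbf G_m$ given by
$E\mapsto\det\RHom(\cO_\Delta,E)$. By Lemma \ref{lem:family}(3), it sends $o$
to $\pm2^{2n}o_0$. This class is the obstruction to extending a line bundle in
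$\Pic^0(Q_m)$. The dual abelian scheme of $Q_{m+1}$ is smooth, so $o_0=0$. We
obtain compatible lifts $(Q_m,\cF_m)$ for all $m$.
\medskip

{\it Step 2: algebraization.} Let $U_m\subset Q_m$ be the open subscheme with
underlying space $U$. We have compatible morphisms $f_m:U_m\to\mathcal N$, and
$f_0$ is bijective on tangent spaces. So the complete local ring of
$\mathcal N$ at a point $f_0(q)$ is a quotient of $R[[z_1,\dots,z_{2n}]]$, and
it also surjects onto such a ring. Hence $f_0$ is \'etale onto its image in the
special fibre. This image lies in a quasi-compact open subspace
$\mathcal N^\circ$ which is smooth over $R$.

Let $\Theta\subset Q$ be an irreducible ample divisor. Its generic point maps
to a point of codimension two of the regular space $\mathcal N^\circ$. On an
\'etale chart, choose a prime divisor through this point which is not contained
in the special fibre. The closure of its image is a Cartier divisor
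$\mathcal D\subset\mathcal N^\circ$, flat over $R$. The divisor
$f_0^*\mathcal D$ is effective and contains $\Theta\cap U$, so its closure in
$Q$ is ample.

The complement of $U$ is finite and $\dim Q\ge4$, so $H^i(\cO_Q)=H^i(\cO_U)$ for
$i\le2$. Therefore the line bundles $f_m^*\cO(\mathcal D)$ extend to a
compatible system of ample line bundles on the $Q_m$. By Grothendieck's
existence theorem, the $Q_m$ come from a projective abelian scheme $Q_R$. By
its version for perfect complexes \cite[Section 8.5]{Lu}, applied
equivariantly, the $\cF_m$ come from a perfect complex $\cF_R$.
\medskip

{\it Step 3: the generic fibre.} Define $\cE_R$ from $\cF_R$ as before. Let $C$
be the cone of
$$\textstyle\bigoplus_{i\le2}\Lambda^iT_{Q_R/R}[-i]\to\cE_R .$$
By Lemma \ref{lem:family}(1), $C\otimes_Rk$ has no cohomology in degrees
$\le2$. Since $\mathcal H^i(C)/\mathfrak m\mathcal H^i(C)$ embeds into
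$\mathcal H^i(C\otimes_Rk)$, Nakayama's lemma and properness give the same for
$C$. So (c) holds on the generic fibre.

We pass from the geometric generic fibre to $\C$ as in the case $p=0$.
Specialization of $2$-adic cohomology respects Chern characters, and $A_R[2]$
is \'etale over $R$. This gives (a). An isogeny between generic fibres of
abelian schemes over a discrete valuation ring extends to an isogeny of the
abelian schemes. This gives (b).
\end{proof}

\end{document}
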